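# The 2-colour writhe is a linking number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rushworth defined a strong parity for 2-colourable virtual links, and used doubled Lee homology to prove that the resulting 2-colour writhe is a concordance invariant. We give a short proof of both results. A 2-colouring is a lift of the link to a double cover, and its writhe is the linking number of that lift with the opposite lift. A concordance has two corresponding disjoint lifts, so it preserves this linking number. The proof applies even to concordances that are not locally flat.

## 1. The theorem

A *link* is a smooth oriented link $L\subset\Sigma\times I$, where $\Sigma$ is a closed oriented surface, possibly disconnected. We assume that it projects to a diagram $D\subset\Sigma$ with only transverse double points. Every virtual link diagram gives such a link: add a handle to the sphere at each virtual crossing.

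The crossings cut $D$ into *edges*. A component without crossings counts as one edge. A **2-colouring** $C$ assigns an element of $\mathbb Z/2$ to each edge so that the colour changes whenever a strand passes through a crossing, over or under. A crossing is **odd** if its two incoming edges have the same colour, and **even** otherwise. This is the 2-colour parity of [R2]. Put
$$J_C(D)=\sum_{c\text{ odd}}\operatorname{sign}(c).$$
Swapping the two colours everywhere preserves all parities. The **2-colour writhe** $J^2(L)$ is the multiset of the numbers $J_C(D)$, with one entry for each 2-colouring up to this global swap.

Let $L_i\subset\Sigma_i\times I$, for $i=0,1$, be links with diagrams $D_i$. As in [R2, §4.2], following [T], a **concordance** between them consists of a compact oriented 3-manifold $M$ with $\partial M=-\Sigma_0\sqcup\Sigma_1$ and an embedding
$$F\colon X\times[0,1]\longrightarrow M\times I.$$
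Here $X$ is a finite union of oriented circles, and $F(\cdot,i)$ parametrises the oriented link $L_i$. We require only that $F$ be continuous and injective.

**Theorem** (Rushworth [R2], for smooth concordances).

**(A)** *The 2-colour parity is a strong parity. That is, suppose $D'$ is obtained from $D$ by a Reidemeister move in a disc $U$. Each 2-colouring of $D$ agrees outside $U$ with exactly one 2-colouring of $D'$, and for these colourings:*

- *crossings outside $U$ keep their parities;*
- *the crossing of a first move is even;*
- *the two crossings of a second move have equal parity;*
- *the three crossings of a third move keep their parities, and zero or two of them are odd.*

**(B)** *A concordance from $L_0$ to $L_1$ induces a bijection $C_0\mapsto C_1$ between the 2-colourings of $D_0$ and those of $D_1$. It commutes with swapping the colours on any component, and*
$$J_{C_0}(D_0)=J_{C_1}(D_1).$$
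*In particular, $L_0$ is 2-colourable if and only if $L_1$ is, and then $J^2(L_0)=J^2(L_1)$, with multiplicities.*

Moves involving virtual crossings leave the Gauss diagram unchanged, so they need no checking in (A).

## 2. Previous work and what is new

Rushworth proves (A) by inspecting coloured Reidemeister moves. For (B), he identifies the numbers $J_C$ with the homological degrees of the generators of doubled Lee homology. He then argues that a concordance induces an isomorphism on this homology, by extending [R1, Theorem 3.21] to links. This requires the construction of the homology, the description of its generators, and its cobordism maps. It is the only earlier proof I know that covers all 2-colourable links.

Two other methods are known in special cases.

- For knots, $J^2$ is Kauffman's odd writhe. Boden, Chrisman and Gaudreau [BCG1] prove its concordance invariance by the method of Turaev [T, Lemma 2.3.2]. That method analyses the double curves, triple points and branch points of a generic projection of the surface, and then compares the homology classes of loops at paired crossings.
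- Kauffman [Kau] proves concordance invariance of the affine index polynomial, which refines the odd writhe, using diagrammatic births, deaths and saddles. His result covers *compatible* links, which form a proper subclass of the 2-colourable links [R2, §5.3].

**What is new** is a proof of the full theorem from one elementary observation, Lemma 1 below. It uses no link homology, no decomposition of the concordance into moves, and no local models for singular surfaces. The saving comes from replacing the self-intersections of one projected surface by the intersections of two projected surfaces, for which ordinary transversality suffices. As a by-product, (B) holds without smoothness or local flatness.

The ingredients have precedents. Kamada [Kam1, Kam2] expressed the odd writhe of a *knot* as the linking number of a diagrammatically defined double covering. Turaev [T, §2.1] lifted knot concordances to cyclic covers, and we extend the cover over $M$ as he does. Boden and Rushworth [BR, §2.2] identified colourings with lifts for a different parity, defined by an auxiliary curve. The passage from a global chequerboard shading to a 2-colouring appears in [R2, §3.3], where it is credited to Bar-Natan and Morrison; we apply it to local shadings. Lemma 2 is the standard invariance of linking numbers.

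None of these results is assumed. We use only the following textbook facts [Ha, Hi].

1. Double covers of a manifold are classified by their monodromy in $H^1(-;\mathbb Z/2)$, and homotopies lift uniquely to covers.
2. For a compact 3-manifold $M$, Poincaré–Lefschetz duality with $\mathbb Z/2$ coefficients identifies the boundary map $H_2(M,\partial M)\to H_1(\partial M)$ with the restriction $H^1(M)\to H^1(\partial M)$.
3. Continuous maps can be approximated by smooth, mutually transverse ones, relative to closed sets near which they already have these properties. The boundary of a compact oriented 1-manifold has signed count zero.

## 3. The proof

For disjoint links $K,K'$ in a thickened surface, with generic joint projection, define
$$\ell(K,K')=\sum_{K\text{ passes over }K'\text{ at }c}\operatorname{sign}(c).$$

### The chequerboard cover

A *shading* of an open set $V\subset\Sigma$ is a locally constant function $s\colon V\setminus D\to\mathbb Z/2$ whose value changes across each edge of $D$. A small disc about any point of $\Sigma$, including a crossing, has exactly two shadings, $s$ and $s+1$. Hence the germs of shadings form a double cover
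$$\widetilde\Sigma\to\Sigma,$$
with sheet exchange $\tau(s)=s+1$. We orient $\widetilde\Sigma$ by pulling back the orientation of $\Sigma$.

The monodromy along a loop is its mod 2 intersection number with $D$. So the class of the cover is Poincaré dual to $[D]\in H_1(\Sigma;\mathbb Z/2)$.

A *lift* of $L$ is a link $\widetilde L\subset\widetilde\Sigma\times I$ that projects homeomorphically onto $L$.

**Lemma 1.** *The 2-colourings $C$ of $D$ correspond bijectively to the lifts $\widetilde L$ of $L$. Swapping the colours on a component applies $\tau$ to its lift. A crossing is odd exactly when its two strands lift to different sheets. Consequently,*
$$J_C(D)=\ell(\widetilde L,\tau\widetilde L).$$

*Proof.* A lift is a continuous choice of a germ of shading as one travels along $L$. Colour each edge by the shade immediately to its left. When a strand passes through a crossing, its left side crosses the other strand, so the colour changes.

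Conversely, the colour of an edge specifies a germ at each of its points. The change of colour at a crossing says precisely that these germs extend continuously along the strand. This gives the bijection, and replacing $s$ by $s+1$ swaps the colours.

Draw a crossing $c$ with both strands pointing upwards, and call its western and southern quadrants $W$ and $S$. Let $s$ and $s'$ be the germs at $c$ carried by the strands arriving from the south-west and the south-east, respectively. The incoming colours are
$$s(W)\qquad\text{and}\qquad s'(S)=s'(W)+1.$$
They are equal exactly when $s\ne s'$.

Finally, the link $\widetilde L\cup\tau\widetilde L$ has two crossings above $c$, both with the sign of $c$. At exactly one of them the upper strand belongs to $\widetilde L$. The lower strand there belongs to $\tau\widetilde L$ exactly when $c$ is odd. Summing over $c$ gives the formula. ∎

### Proof of (A)

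The chequerboard covers of $D$ and $D'$ coincide outside $U$ and near $\partial U$, and both are trivial over the disc $U$. Label their sheets over $U$ by $\mathbb Z/2$, compatibly along $\partial U$.

By Lemma 1, a 2-colouring of $D$ places the $i$-th strand in $U$ on some sheet $\varepsilon_i$. The unique lift for $D'$ that agrees with it outside $U$ places the moved strand on the same sheet. In both diagrams, a crossing of strands $i$ and $j$ therefore has parity $\varepsilon_i+\varepsilon_j$.

For a first move this is $\varepsilon_1+\varepsilon_1=0$. For a second move it is $\varepsilon_1+\varepsilon_2$ at both crossings. For a third move the parities, before and after, are
$$\varepsilon_1+\varepsilon_2,\qquad \varepsilon_2+\varepsilon_3,\qquad \varepsilon_1+\varepsilon_3,$$
and their sum is zero. Nothing changes outside $U$. ∎

### Disjoint surfaces have unlinked boundaries

**Lemma 2.** *Let $N$ be a compact oriented 3-manifold and let $A,B$ be compact oriented surfaces. Let $\alpha\colon A\to N\times I$ and $\beta\colon B\to N\times I$ be continuous maps with disjoint images. Suppose that their boundary restrictions parametrise links $K,K'\subset\partial N\times I$ with generic joint projection. Then $\ell(K,K')=0$.*

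*Proof.* Write $\alpha=(f,h)$ and $\beta=(g,k)$, where $h,k$ are the $I$-coordinates. Attach external collars to $N$, $A$ and $B$, and extend the maps as products. Now $f$ and $g$ send interiors to the interior of $N$, and near the boundary they are smooth and transverse to each other. Perturb them away from the boundary to make them smooth and transverse everywhere. By compactness, a sufficiently small perturbation keeps the images of $\alpha$ and $\beta$ disjoint.

Then
$$Z=\{(x,y)\in A\times B: f(x)=g(y)\}$$
is a compact oriented 1-manifold. Its boundary consists of the crossings between $K$ and $K'$. Up to one overall sign convention, each is counted with the local intersection sign of $f|_{\partial A}$ and $g|_{\partial B}$.

By disjointness, $h(x)-k(y)$ never vanishes on $Z$. So the subset $Z_+$ where it is positive is a union of components of $Z$. The boundary of $Z_+$ consists of the crossings where $K$ passes over $K'$, and at these the intersection sign is the crossing sign. Hence $\ell(K,K')=\pm\#\partial Z_+=0$. ∎

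### Proof of (B)

The projection of $F$ to $M$ represents a class in $H_2(M,\partial M;\mathbb Z/2)$ with boundary $[D_0]+[D_1]$. Its dual defines a double cover $\widetilde M\to M$, which we orient by pullback. By fact 2, the restriction of this cover to $\Sigma_i$ has class dual to $[D_i]$. We may therefore identify that restriction with the chequerboard cover $\widetilde\Sigma_i$. Write $\tau$ also for the sheet exchange of $\widetilde M\times I$.

Regard $F$ as a homotopy from $L_0$ to $L_1$. Each lift $\widetilde L_0$ extends uniquely to a lift
$$\widetilde F\colon X\times[0,1]\to\widetilde M\times I,$$
which ends at a lift $\widetilde L_1$. This correspondence is a bijection, since the homotopy can be reversed, and it commutes with applying $\tau$ to any component. By Lemma 1 it gives the required bijection $C_0\mapsto C_1$.

The maps $\widetilde F$ and $\tau\widetilde F$ have disjoint images. Indeed, $\widetilde F(x)=\tau\widetilde F(y)$ would give $F(x)=F(y)$ and hence $x=y$, whereas $\tau$ has no fixed point.

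Apply Lemma 2 to these two maps, orienting the annuli so that their boundary is $-L_0\sqcup L_1$. At the initial end, the orientations of both links and of $\widetilde\Sigma_0$ are reversed, which negates the crossing signs. With Lemma 1, we obtain
$$0=\ell(\widetilde L_1,\tau\widetilde L_1)-\ell(\widetilde L_0,\tau\widetilde L_0)=J_{C_1}(D_1)-J_{C_0}(D_0).\qquad ∎$$

## 4. Consequences

The proof of the theorem is complete. We close by recovering the main applications in [R2].

**Corollary.** *Let $L$ be a 2-colourable virtual link.*

1. *If $L$ is slice, every entry of $J^2(L)$ is zero.*
2. *If $L$ is concordant to a chequerboard colourable link, then $0$ occurs in $J^2(L)$.*
3. *If $L$ is concordant to a $(\pm)$-amphichiral link, then $J^2(L)=-J^2(L)$.*

*Proof.* By (B), we may replace $L$ by the concordant link in each case.

1. The unlink has a diagram without crossings.
2. A chequerboard colouring is a section of $\widetilde\Sigma$ over a neighbourhood of $D$. It gives a lift with no odd crossings.
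3. Both kinds of mirror image, switching all crossings and reflecting the diagram, preserve colourings and parities and negate signs. Reversing all components preserves signs. It also preserves parities, because the outgoing colours at a crossing agree exactly when the incoming colours do. ∎

**The Gaussian parity.** Suppose a strand enters a self-crossing with colour $a$ and makes $m$ passages through other crossings before returning. It returns with colour $a+1+m$, so the self-crossing is odd exactly when $m$ is odd. Thus the parity of a self-crossing does not depend on the colouring. For knots we recover the Gaussian parity and the odd writhe.

**The naïve and Im–Park writhes.** Let $J_S$ be the sum of the signs of the odd self-crossings. Let $\nu$ be the naïve writhe, the sum of the signs of all crossings between different components. Swapping the colours on one of the two components at such a crossing changes its parity, so it is odd for exactly half of the colourings. Therefore
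$$\text{mean of the entries of }J^2=J_S+\tfrac12\nu,$$
and $(J^2,J_S)$ determines $\nu$.

The Im–Park parity, where defined, uses the parity of $m$ at self-crossings and makes the remaining crossings all even or all odd (see the definition in [R2, §5.2]). So its self-writhe is $J_S$, and its writhe is $J_S$ or $J_S+\nu$. All these invariants therefore vanish when $(J^2,J_S)$ does. The converse fails: the classical three-component chain with one positive and one negative clasp has $J_S=\nu=0$ but $J^2=(0,0,2,-2)$. This recovers the comparison theorems of [R2, §5].

**Parity projection.** By Lemma 1, the Gauss diagram of $\widetilde L$ is that of $L$ with the odd chords deleted. Since $\widetilde F$ is itself a concordance, parity projection along corresponding colourings preserves concordance of 2-colourable links. For knots this is due to Turaev [T] and Boden, Chrisman and Gaudreau [BCG2].

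## References

- **[BCG1]** H. U. Boden, M. Chrisman, R. Gaudreau, *Virtual knot cobordism and bounding the slice genus*, arXiv:1708.05982.
- **[BCG2]** H. U. Boden, M. Chrisman, R. Gaudreau, *Signature and concordance of virtual knots*, arXiv:1708.08090.
- **[BR]** H. U. Boden, W. Rushworth, *Minimal crossing number implies minimal supporting genus*, arXiv:2012.09000.
- **[Ha]** A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- **[Hi]** M. W. Hirsch, *Differential Topology*, Springer, 1976.
- **[Kam1]** N. Kamada, *Converting virtual link diagrams to normal ones*, arXiv:1606.00667.
- **[Kam2]** N. Kamada, *Coherent double coverings of virtual link diagrams*, arXiv:1712.09348.
- **[Kau]** L. H. Kauffman, *Virtual knot cobordism and the affine index polynomial*, arXiv:1804.02511.
- **[R1]** W. Rushworth, *Doubled Khovanov homology*, Canad. J. Math. 70 (2018), 1130–1172.
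- **[R2]** W. Rushworth, *A parity for 2-colourable links*, Osaka J. Math. 58 (2021), 767–801; arXiv:1901.07406.
- **[T]** V. Turaev, *Cobordism of knots on surfaces*, J. Topol. 1 (2008), 285–305; arXiv:math/0703055.
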